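\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cMmax}{\mathcal{M}_{\mathrm{max}}}
\newcommand{\cSmax}{\mathcal{S}_{\mathrm{max}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PSp}{\mathrm{PSp}}
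\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximal Higgs bundles via a dimension count]
{Components of maximal Higgs bundles for adjoint forms via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Prada and Oliveira determined how many connected components the moduli space of maximal Higgs bundles has for $\PSp(2n,\RR)$, $\PSO^*(2n)$ and $\PSO_0(2,n)$. We give a short algebraic proof of their theorem. One Riemann--Roch estimate on a smooth moduli stack replaces the Morse theory of the Hitchin function for all three families. It also shows that every component is irreducible.
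\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$, with canonical bundle $K$, and let $G$ be a simple Lie group of hermitian type. The Toledo invariant of a semistable $G$-Higgs bundle over $X$ satisfies the Milnor--Wood inequality. We write $\cMmax(G)$ for the moduli space of those Higgs bundles which attain the upper bound. Its connected components are in general not distinguished by the topological type of the Higgs bundle. The purpose of this paper is to give a simple proof of the following count, due to Garc\'ia-Prada and Oliveira \cite[Theorem 1.1]{GO} (see Theorems \ref{thm:PSp}, \ref{thm:PSO*} and \ref{thm:PSO} below).

\begin{theorem}\label{thm:main}
The number of connected components of $\cMmax(G)$ is as follows.
\begin{itemize}
\item For $G=\PSp(2n,\RR)$, it is $3$ if $n\geq3$ is odd, and $2^{2g+1}+2$ if $n\geq4$ is even.
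\item For $G=\PSO^*(2n)$, it is $1$ if $n\geq3$ is odd, and $2$ if $n\geq4$ is even.
\item For $G=\PSO_0(2,n)$ with $n\geq4$ even, it is $2$.
\end{itemize}
\end{theorem}

The proof in \cite{GO} combines the Cayley correspondence \cite{BGR} with five earlier studies: those of $\mathrm{PGL}(n,\RR)$ \cite{O}, $\U^*(2m)$ \cite{GO11}, $\Sp(2n,\RR)$ \cite{GGM13}, $\SO^*(2n)$ \cite{BGG15} and $\SO_0(2,n)$ \cite{BGG06}. (The count for $\PSp(2n,\RR)$ with $n$ odd first appeared in \cite{GW}.) These studies follow Hitchin's method \cite{H87,H92}. The $L^2$-norm of the Higgs field is a proper function, by Uhlenbeck compactness, and one classifies its local minima. This is done group by group, first at the smooth points of the moduli space and then, by separate deformation arguments, at the singular ones.

We also pass to $K^2$-twisted objects, but we work with their moduli stack, which is smooth even at strictly semistable points. Every semistable object has a filtration whose graded object is semistable: it suffices to take an admissible filtration of largest degree. By Riemann--Roch, the filtered objects depend on too few parameters to fill a component, unless the filtration is trivial or is that of a Hitchin section. Hence there is one component for each topological type of the twisted object, and one more for $\PSp(2n,\RR)$. The argument needs no proper function and no description of polystable objects or of singular points.

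No earlier count of components of a Higgs bundle moduli space is used, and we prove the cases of the Cayley correspondence and of rigidity that we need. We rely on the general theory of moduli and deformations, and on the semistability of tensor products of Higgs bundles. These facts are stated in Section \ref{sec:general}.

Several of the ideas have earlier sources. Looking for an open Bia\l ynicki-Birula stratum, as we do in effect, is the algebraic counterpart of looking for minima. Filtrations with semistable graded object were constructed by Simpson \cite{S10} by an iterative procedure. Sheng, Sun and Wang \cite{SSW} study the orthogonal and symplectic cases with integer indices, where an additional condition appears; we use rational weights and a maximum instead. Lemma \ref{lem:chi} is a $K^2$-twisted form of an estimate of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG03}. Stacks of chains were used to prove connectedness for $\U(p,q)$ in \cite{BGGH}. The reductions in Sections \ref{sec:PSp}--\ref{sec:PSO} adapt those of \cite{BGG06,GGM13,BGG15} to the adjoint groups.

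The paper \cite{GO} also contains an application to $E_6^{-14}$. It depends on a further result from \cite{BGR}, and we make no claim about it here. By non-abelian Hodge theory, Theorem \ref{thm:main} also counts the components of the spaces of maximal representations of $\pi_1X$.

\section{General results}\label{sec:general}

\subsection{Higgs bundles and semistability}\label{subsec:ss}

An \emph{$L$-twisted Higgs bundle} is a vector bundle $V$ with a map $\varphi:V\to V\otimes L$. We only use $L=K$ and $L=K^2$, and we often omit tensor signs. For a subsheaf $U\subset V$ put
\[d(U)=\deg U-\mu(V)\rk U,\]
where $\mu$ is the slope. Then $(V,\varphi)$ is \emph{semistable} if $d(U)\leq0$ for every $\varphi$-invariant $U$. This is an open condition in families \cite{N}. If it fails, there is a unique largest invariant subsheaf $I$ of maximal slope, the \emph{maximal destabilising subbundle}. It is a semistable Higgs subbundle, and $d(I)>0$.

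By a \emph{form} on $V$ we mean an everywhere non-degenerate bilinear form $Q$, symmetric or skew-symmetric, with values in a line bundle $M$. Note that $\deg M=2\mu(V)$.

\begin{lemma}\label{lem:I}
Suppose that $(V,\varphi)$ is not semistable. Then $I$ is preserved by each automorphism of $V$ which conjugates $\varphi$ to a non-zero multiple of itself. If $\varphi$ is self-adjoint or skew-adjoint for a form, then $I$ is isotropic and $I^\perp$ is invariant.
\end{lemma}
\begin{proof}
The first claim follows from uniqueness. For the second, $I^\perp$ is invariant by adjointness. The Higgs bundle $V/I^\perp\cong I^*M$ is semistable of slope $2\mu(V)-\mu(I)<\mu(I)$, so the morphism $I\to V/I^\perp$ vanishes.
\end{proof}

A \emph{filtration} $F$ of $(V,Q)$ will always be self-dual. It is given by subbundles $0=V_0\subsetneq\dots\subsetneq V_r=V$ with $V_i^\perp=V_{r-i}$, and rational weights $a_1\geq\dots\geq a_r$ with $a_i=-a_{r+1-i}$. Let $F^a$ be the largest $V_i$ with $a_i\geq a$ (zero if there is none), and put $\bar V_a=F^a/F^{>a}$. The \emph{degree} of $F$ is
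\begin{equation}\label{eq:deg}
\deg F=\sum_a a\deg\bar V_a=\sum_{i<r}(a_i-a_{i+1})\,d(V_i).
\end{equation}
The two expressions agree because $\sum_a a\rk\bar V_a=0$.

For each group $G$ in Theorem \ref{thm:main}, the standard representation attaches to a $G$-Higgs bundle a $K$-twisted Higgs bundle $(\EE=\EE'\oplus\EE'',\Phi)$ with a form, well defined up to tensoring with a line bundle. The field $\Phi$ is skew-adjoint and exchanges the two summands. In these terms, the definition of semistability for $G$-Higgs bundles \cite{GGM} asks that $\deg F\leq0$ for all filtrations by invariant subbundles compatible with the direct sum. \emph{This is equivalent to semistability of $(\EE,\Phi)$.} One implication follows from \eqref{eq:deg}. For the other, apply Lemma \ref{lem:I} with the automorphism $\diag(1,-1)$, and use the filtration $I\subset I^\perp$.

Let $\cSmax(G)$ be the stack of semistable maximal $G$-Higgs bundles. The moduli space $\cMmax(G)$ is constructed as a good quotient \cite{Sch}, so $\cSmax(G)\to\cMmax(G)$ is a topological quotient map with connected fibres. It is therefore enough to count the components of $\cSmax(G)$.

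\begin{lemma}\label{lem:double}
A $K^2$-twisted Higgs bundle $(V,\varphi)$ is semistable if and only if the $K$-twisted Higgs bundle
\[\EE=V\oplus VK^{-1},\qquad \Phi=\begin{pmatrix}0&\varphi\\1&0\end{pmatrix}\]
is semistable. In that case every subsheaf of $\ker(\ad\varphi)\subset\End V$ has degree at most $0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:I}, semistability of $\EE$ can be tested on subsheaves $U\oplus U'K^{-1}$. Such a subsheaf is invariant when $U\subset U'$ and $\varphi(U')\subset UK^2$, which forces $U$ and $U'$ to be $\varphi$-invariant. The function $d$ of $\EE$ takes on it the value
\[d(U)+d(U')-(g-1)(\rk U'-\rk U).\]
This is at most $0$ if $(V,\varphi)$ is semistable. Taking $U=U'$ gives the converse.

A tensor product of semistable $K$-twisted Higgs bundles is semistable \cite[Corollary 3.8]{S92}. So $(\End\EE,\ad\Phi)$ is semistable of degree $0$. The last claim follows, since $\xi\mapsto\diag(\xi,\xi)$ embeds $\ker(\ad\varphi)$ in $\ker(\ad\Phi)$.
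\end{proof}

The next estimate gives both the smoothness and the dimension count.

\begin{lemma}\label{lem:chi}
Let $(V,\varphi)$ be a semistable $K^2$-twisted Higgs bundle. Let $C$ be a direct summand of the complex $\ad\varphi:\End V\to\End V\otimes K^2$, placed in degrees $0$ and $1$. Then $\HH^2(C)=0$ and $\chi(C)\leq0$. If $\chi(C)=0$, the differential of $C$ is an isomorphism of vector bundles.
\end{lemma}
\begin{proof}
Let $Z$ and $T$ be the kernel and cokernel of the differential, let $\ell$ be the length of the torsion of $T$, and put $Z'=\mathcal{H}om(T,K^2)$. The trace form identifies $Z'$ with a subsheaf of $\ker(\ad\varphi)$. Hence all subsheaves of $Z$ and $Z'$ have degree at most $0$. By Serre duality, $\HH^2(C)=H^1(T)$ is dual to $\Hom(T,K)=\Hom(K,Z')$, which is therefore zero. The quotient of $T$ by its torsion is $Z'^*K^2$, so Riemann--Roch gives
\[-\chi(C)=\chi(T)-\chi(Z)=\ell-\deg Z-\deg Z'+(g-1)(\rk Z+3\rk Z').\]
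Each term on the right is non-negative, and the sum vanishes only if $Z=T=0$.
\end{proof}

\subsection{Pairs and their deformations}\label{subsec:pairs}

Let $\VV$ be a complex vector space with a non-degenerate form $Q$. We consider a group $H$ and a subspace $\liem\subset\End\VV$ in three cases.
\begin{enumerate}
\item[(i)] $\VV=\CC^n$ with $n\geq3$, $Q$ is symmetric and $H=\PO(n,\CC)$. The space $\liem$ consists of all self-adjoint endomorphisms.
\item[(ii)] $\VV=\CC^{2m}$ with $m\geq1$, $Q$ is skew-symmetric and $H$ is $\Sp(2m,\CC)$ or $\PSp(2m,\CC)$. Again $\liem$ consists of all self-adjoint endomorphisms.
\item[(iii)] $\VV=\CC\oplus\CC^k$ is an orthogonal sum with $k\geq3$ odd, $Q$ is symmetric and $H=\SO(k,\CC)$. The space $\liem\cong\CC^k$ consists of the self-adjoint endomorphisms exchanging the summands.
\end{enumerate}
In each case the Lie algebra $\lieh\subset\End\VV$ of $H$ is semisimple, $[\lieh,\liem]\subset\liem$, $[\liem,\liem]\subset\lieh$, and the trace form is non-degenerate on $\lieh\oplus\liem$.

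\begin{definition}
A \emph{pair} is a principal $H$-bundle $E$ over $X$ together with a section $\varphi$ of $E(\liem)\otimes K^2$.
\end{definition}

Pairs are the $K^2$-twisted Higgs bundles for $\GL(n,\RR)/\ZZ_2$, for $\U^*(2m)$ or $\U^*(2m)/\ZZ_2$, and for $\SO_0(1,k)$. A pair gives a vector bundle $V$ with a form $Q$ and a self-adjoint map $\varphi:V\to VK^2$. When $H$ is projective, we obtain $V$ by lifting $E$ to the group of similitudes. This is possible because $H^2(X,\cO^*)=0$ (in a family, \'etale locally on the base), and $V$ is unique up to tensoring with a line bundle. We call the pair \emph{semistable} if $(V,\varphi)$ is, and we denote the stack of semistable pairs by $\cS(H)$.

We use the following standard deformation theory \cite{BR}. Let $P$ be a linear algebraic group with Lie algebra $\mathfrak p$, and let $\mathfrak u$ be a representation of $P$. Principal $P$-bundles $E$ with a section $\varphi$ of $E(\mathfrak u)K^2$ form an algebraic stack, locally of finite type. Infinitesimal automorphisms, deformations and obstructions are given by $\HH^0$, $\HH^1$ and $\HH^2$ of the complex
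\[E(\mathfrak p)\longrightarrow E(\mathfrak u)K^2,\qquad\xi\mapsto\xi\cdot\varphi.\]
Where $\HH^2=0$, the stack is smooth and its dimension is minus the Euler characteristic of this complex.

For a pair, the complex is $C:E(\lieh)\to E(\liem)K^2$. It is a direct summand of the complex in Lemma \ref{lem:chi}, as one sees from $\End\VV=\lieh\oplus\liem\oplus(\lieh\oplus\liem)^\perp$. Hence \emph{$\cS(H)$ is smooth}, of pure dimension
\[D=-\chi(C)=(g-1)(\dim\lieh+3\dim\liem).\]
In particular, its connected components are irreducible.

\subsection{Filtrations with semistable graded pair}

A filtration $F$ of the bundle $V$ of a pair is \emph{admissible} if $\varphi(F^a)\subset F^{a-1}K^2$ for all $a$. In case (iii), where $V=\cO\oplus W$, we also require each $F^a$ to be compatible with this direct sum. The bundle $\bar V=\bigoplus_a\bar V_a$ inherits a form and maps $\bar\varphi:\bar V_a\to\bar V_{a-1}K^2$. These define the \emph{graded pair} $(\bar E,\bar\varphi)$. The trivial filtration, with the single weight $0$, is admissible, and its graded pair is $(E,0)$.

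\begin{proposition}\label{prop:filtration}
A pair is semistable if and only if it has an admissible filtration whose graded pair is semistable.
\end{proposition}
\begin{proof}
An invariant subsheaf of $V$ induces one of $\bar V$ with the same rank and degree. This proves the ``if'' part. Assume now that $(V,\varphi)$ is semistable.

We first show that there is an admissible filtration of largest degree. Fix the chain $(V_i)$ and vary the gaps $t_i=a_i-a_{i+1}\geq0$, which satisfy $t_i=t_{r-i}$ and determine the weights. Admissibility means that
\[t_i+\dots+t_j\leq1\quad\text{whenever $i\leq j$ and $\varphi(V_i)\not\subset V_jK^2$}.\]
If $t_i>1$, then $V_i$ is invariant, so $d(V_i)\leq0$. Replacing every $t_i$ by $\min(t_i,1)$ therefore preserves admissibility and does not decrease $\deg F=\sum t_id(V_i)$. So we may assume that $(t_i)$ lies in a compact rational polytope and then, by linearity, that it is a vertex. Only finitely many polytopes occur as the chain varies. The numbers $d(V_i)$ lie in $\frac12\ZZ$ and are bounded above in terms of $V$. Thus the degrees at the vertices have bounded denominators and are bounded above, and one of them is the largest.

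Let $F$ have the largest degree, and suppose that $(\bar V,\bar\varphi)$ is not semistable. Let $I$ be its maximal destabilising subbundle. By Lemma \ref{lem:I}, $I$ is isotropic and is graded: use the automorphism acting by $2^a$ on $\bar V_a$. In case (iii) the same lemma shows that $I$ is compatible with the direct sum. Choose an integer $q>0$ such that all the weights lie in $\frac1q\ZZ$, and put $\epsilon=\frac1{3q}$. For $a\in\frac1q\ZZ$, let
\[F'^{\,a+\epsilon}\subset F'^{\,a}\subset F'^{\,a-\epsilon}\]
be the preimages in $F^a$ of $I_a\subset(I^\perp)_a\subset\bar V_a$. This defines a self-dual filtration $F'$, which is admissible because $I$ and $I^\perp$ are $\bar\varphi$-invariant. But
\[\deg F'-\deg F=\epsilon\deg I-\epsilon\deg(\bar V/I^\perp)=2\epsilon\,d(I)>0,\]
which is a contradiction.
\end{proof}

By Witt's theorem, an admissible filtration is modelled at every point of $X$ on one grading $\VV=\bigoplus_a\VV_a$, given by the eigenspaces of an element of $\lieh$. Thus $Q$ pairs $\VV_a$ with $\VV_{-a}$, and $\lieh$ and $\liem$ inherit gradings. The following lemma singles out the gradings that will survive the dimension count.

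\begin{lemma}\label{lem:linear}
Let the grading be non-trivial and let $f\in\liem_{-1}$. The maps $\ad f:\lieh_a\to\liem_{a-1}$ are isomorphisms for all $a<0$ if and only if we are in case \textup{(i)} and $f$ has a single Jordan block.
\end{lemma}
\begin{proof}
Suppose that these maps are injective. Let $u\neq0$ be a vector of lowest weight $-c<0$, so that $fu=0$. Write $u\wedge v=Q(u,\cdot)v-Q(v,\cdot)u$.

In case (ii), $Q(u,\cdot)u$ is a non-zero element of $\lieh_{-2c}$ commuting with $f$. In case (iii), there is a non-zero $v\in\CC^k$ of weight $0$, since $k$ is odd. Then $u\wedge v\in\lieh_{-c}$ commutes with $f$, because $\liem_{-c-1}=0$. So we are in case (i).

If $v\in\ker f$ has weight $b$ and is not a multiple of $u$, then $u\wedge v\in\lieh_{b-c}$ is non-zero and commutes with $f$. Hence $b=c$. In particular $\VV_{-c}=\CC u$, and $\VV_c$ is a line too. If $f$ killed $\VV_c$, it would preserve $(\VV_c\oplus\VV_{-c})^\perp$, which is non-zero because $n\geq3$. A vector of lowest weight in that subspace would lie in $\ker f$ and have $|b|<c$, which is impossible. So $\ker f=\CC u$, and the nilpotent map $f$ has a single Jordan block.

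Conversely, if $f$ has a single Jordan block, its centraliser is $\CC[f]\subset\liem_{\leq0}$. So for $a<0$ both $\ad f:\lieh_a\to\liem_{a-1}$ and its transpose $-\ad f:\liem_{1-a}\to\lieh_{-a}$ are injective.
\end{proof}

\subsection{Connected components}

A pair with an admissible filtration modelled on a given grading is the same as a principal bundle $E_P$ for the stabiliser $P\subset H$ of the model filtration, with a section of $E_P(\liem_{\geq-1})K^2$. Let $\cF$ be the stack of filtered pairs whose graded pair is semistable, taken over all gradings up to conjugacy. Its deformation complex is
\[C_{\geq0}:E_P(\lieh_{\geq0})\longrightarrow E_P(\liem_{\geq-1})K^2.\]
The complex $C$ is filtered with quotients
\[C_a:\bar E(\lieh_a)\xrightarrow{\ \ad\bar\varphi\ }\bar E(\liem_{a-1})K^2,\]
and those with $a\geq0$ are the quotients of the subcomplex $C_{\geq0}$. Lemma \ref{lem:chi}, for the graded pair, applies to each $C_a$. Hence $\HH^2(C_{\geq0})=0$, so $\cF$ is smooth, and its dimension at the given point is
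\begin{equation}\label{eq:dim}
-\chi(C_{\geq0})=D+\sum_{a<0}\chi(C_a),\qquad\text{where every }\chi(C_a)\leq0.
\end{equation}

Filtrations of a given family of bundles are parametrised by countably many schemes of finite type, so forgetting the filtration is a representable morphism. A complex variety is not a countable union of constructible subsets of smaller dimension. Passing to an atlas, we see that a component of a smooth stack cannot be covered by stacks of filtered objects of smaller dimension. We use this twice in the next proof.

\begin{theorem}\label{thm:pairs}
The stack $\cS(H)$ has one connected component for each topological type of principal $H$-bundle over $X$, together with one further component in case \textup{(i)}. There are no others.
\end{theorem}
\begin{proof}
We exhibit the required number of disjoint, non-empty, connected open substacks, and show that every component meets one of them. This suffices, because a component is irreducible and so cannot meet two.

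\emph{Semistable bundles.} The stack $\Bun_H$ of $H$-bundles is smooth. Its connected components are indexed by the topological types $\tau$, since the holomorphic structures on a smooth bundle form a non-empty affine space \cite{AB}. Each component contains bundles with $V$ semistable, by the following classical argument (compare \cite{R}). If $V$ is not semistable, apply Lemma \ref{lem:I} with $\varphi=0$ and give the filtration $I\subset I^\perp\subset V$ the weights $1,0,-1$. Put $\delta=\mu(I)-\mu(V)>0$. Each non-zero $\bar E(\lieh_a)$ has slope $a\delta$, and $\lieh_{<0}\neq0$ because $\lieh$ is semisimple. So at this point
\[\dim\Bun_P=\dim\Bun_H+\chi(\bar E(\lieh_{<0}))<\dim\Bun_H,\]
and such bundles cannot cover a component.

Let $\cU_\tau\subset\cS(H)$ be the open substack where $E$ has type $\tau$ and $V$ is semistable. There $H^1(\End V\otimes K^2)=\Hom(V,VK^{-1})^*=0$. Hence $\cU_\tau$ is a vector bundle over a non-empty open substack of an irreducible component of $\Bun_H$. It is therefore non-empty and connected.

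\emph{Hitchin pairs.} In case (i), call a filtered pair a \emph{Hitchin pair} if $\bar\varphi$ has a single Jordan block at every point of $X$. This is an open condition. It means that the weights are $\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2$ and that, after tensoring with a line bundle,
\[\bar V=\cO\oplus K^{-2}\oplus\dots\oplus K^{2-2n},\]
with $\bar\varphi$ given by the identity from each summand to the next. If $v$ is the section $1$ of $\cO$, then $Q(v,\bar\varphi^{n-1}v)$ identifies $M$ with $K^{2-2n}$, and self-adjointness determines the form on $\bar V$. So there is exactly one such graded pair up to isomorphism. It is semistable, since its invariant subbundles are the $\ker\bar\varphi^j$, which are the sums of the last $j$ summands.

Every Hitchin pair is joined to this graded pair through Hitchin pairs. Indeed, let $\lambda(t)$ act by $t^{2a}$ on $\VV_a$. Conjugating the transition functions of $E_P$ and the field $t^2\varphi$ by $\lambda(t)$ gives a family over $t\in\CC$ whose fibre at $0$ is the graded pair. Thus Hitchin pairs form a non-empty connected open substack of $\cF$.

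On this substack the complexes $C_a$ with $a<0$ are acyclic, by Lemma \ref{lem:linear}. So $C_{\geq0}\to C$ is a quasi-isomorphism, and the morphism of smooth stacks $\cF\to\cS(H)$ is \'etale there. The image $\cU_{\mathrm{Hit}}$ of the Hitchin pairs is therefore open and connected. It is disjoint from every $\cU_\tau$, since $d(V_1)=(n-1)(2g-2)>0$.

\emph{There are no other components.} By Proposition \ref{prop:filtration}, $\cF\to\cS(H)$ is surjective. So over any given component there is a point at which $\cF$ has dimension at least $D$. By \eqref{eq:dim} and Lemma \ref{lem:chi}, at this point the differential of $C_a$ is an isomorphism for all $a<0$. If the filtration is trivial, then $(V,0)$ is semistable and the pair lies in some $\cU_\tau$. Otherwise Lemma \ref{lem:linear}, applied at each point of $X$, shows that we are in case (i) and that the pair lies in $\cU_{\mathrm{Hit}}$.
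\end{proof}

\section{Higgs bundles for $\PSp(2n,\RR)$}\label{sec:PSp}

\subsection{Definitions and Cayley correspondence}\label{subsec:Cayley}

The structure group of a $\PSp(2n,\RR)$-Higgs bundle is
\[\GL(n,\CC)/\{\pm1\}=(\GL(n,\CC)\times\CC^*)/\{(t,t^2):t\in\CC^*\}.\]
Since $H^2(X,\cO^*)=0$, such a Higgs bundle is given by a rank $n$ bundle $V$, a line bundle $M$, and sections
\[\beta\in H^0(S^2V\otimes M^{-1}K),\qquad\gamma\in H^0(S^2V^*\otimes MK),\]
where $(V,M)$ is taken up to replacement by $(VL,ML^2)$ for a line bundle $L$. The associated Higgs bundle is
\[\EE=V\oplus V^*M,\qquad\Phi=\begin{pmatrix}0&\beta\\\gamma&0\end{pmatrix}.\]
Write $e(U)=\deg U-\frac12\rk U\deg M$; on subsheaves of $\EE$ this is the function $d$ of $\EE$. The Toledo invariant is a positive multiple of $e(V)$, and it is maximal when $e(V)=n(g-1)$.

\begin{lemma}\label{lem:MW}
Let $(\EE,\Phi)$ be semistable, let $N=\ker\gamma$ and let $r=\rk(V/N)$. Then $e(V)\leq r(g-1)$. If equality holds, then $e(N)=0$ and $\gamma$ is everywhere non-degenerate on $V/N$.
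\end{lemma}
\begin{proof}
As $\Phi$ kills $N$, we have $e(N)\leq0$. The determinant of $\gamma$ on $V/N$ is a non-zero section of a line bundle of degree $2r(g-1)-2e(V/N)$. So $e(V/N)\leq r(g-1)$, with equality only if this section has no zeros. Now add the two inequalities.
\end{proof}

\begin{proposition}\label{prop:Cayley}
For $n\geq3$, we have $\cSmax(\PSp(2n,\RR))\cong\cS(\PO(n,\CC))$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:MW}, $\gamma$ is everywhere non-degenerate for a semistable maximal Higgs bundle. Conversely, non-degeneracy gives $e(V)=n(g-1)$. A non-degenerate $\gamma$ is a form $Q$ on $V$ with values in $MK$, and $(V,Q)$ up to tensoring with line bundles is a $\PO(n,\CC)$-bundle. Giving $\beta$ is then the same as giving the self-adjoint map $\varphi=\beta\gamma:V\to VK^2$. These identifications hold in families. Finally, $\gamma$ identifies $(\EE,\Phi)$ with the Higgs bundle of Lemma \ref{lem:double}, so the two notions of semistability agree.
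\end{proof}

\subsection{Connected components}

\begin{theorem}\label{thm:PSp}
The space $\cMmax(\PSp(2n,\RR))$ has $3$ connected components if $n\geq3$ is odd, and $2^{2g+1}+2$ if $n\geq4$ is even.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:Cayley} and Theorem \ref{thm:pairs}, we must count the topological types of bundles for $H=\PO(n,\CC)$ and add one. If $n$ is odd, then $H=\SO(n,\CC)$ is connected with $\pi_1H=\ZZ_2$, and there are two types.

For $n$ even we recall the classification by obstruction theory (see also \cite[Section 3]{O}). The group $\pi_0H=\ZZ_2$ lifts to $H$, as the subgroup generated by a reflection. The group $\pi_1H$ is the centre $\{\pm1,\pm\omega\}$ of $\mathrm{Spin}(n)$, where $\omega$ is the volume element, and the reflection exchanges $\omega$ and $-\omega$. An $H$-bundle has a class $w\in H^1(X,\ZZ_2)$, and each $w$ is realised by the bundle induced from the corresponding double cover. With that bundle as origin, the types with given $w$ are the orbits of $\pi_0H$ on $H^2(X,(\pi_1H)_w)$, where the coefficients are twisted by $w$.

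For $w=0$ this group is $\pi_1H$, and there are three orbits. For $w\neq0$, Poincar\'e duality identifies it with the group of coinvariants $\pi_1H/\{\pm1\}\cong\ZZ_2$, and there are two orbits. The number of types is thus $3+2(2^{2g}-1)=2^{2g+1}+1$.
\end{proof}

\section{Higgs bundles for $\PSO^*(2n)$}\label{sec:PSO*}

\subsection{Definitions and Cayley correspondence}

A $\PSO^*(2n)$-Higgs bundle is given by data $(V,M,\beta,\gamma)$ as in Section \ref{subsec:Cayley}, with $\Lambda^2$ in place of $S^2$. Lemma \ref{lem:MW} holds with the same proof. The rank of $\gamma$ is now even, and the Toledo invariant is maximal when $e(V)=2m(g-1)$, where $m=\lfloor n/2\rfloor$. For $n=2m$, the proof of Proposition \ref{prop:Cayley} applies with a skew-symmetric form and gives
\begin{equation}\label{eq:Cayley*}
\cSmax(\PSO^*(4m))\cong\cS(\PSp(2m,\CC)).
\end{equation}

\subsection{Connected components}

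\begin{theorem}\label{thm:PSO*}
The space $\cMmax(\PSO^*(2n))$ has $2$ connected components if $n\geq4$ is even, and $1$ if $n\geq3$ is odd.
\end{theorem}
\begin{proof}
The group $\PSp(2m,\CC)$ is connected with fundamental group $\ZZ_2$. So the even case follows from \eqref{eq:Cayley*} and Theorem \ref{thm:pairs}.

Let $n=2m+1$. Take a semistable pair $(V',Q,\varphi)$ for $\Sp(2m,\CC)$ and a line bundle $N$ of degree $1-g$. They define a maximal Higgs bundle
\begin{equation}\label{eq:split}
(V'\oplus N,\ K^{-1},\ \varphi Q^{-1}\oplus0,\ Q\oplus0).
\end{equation}
It is semistable: its bundle $\EE$ is the sum of the one in Lemma \ref{lem:double} and two line bundles of the same slope. Since $\Sp(2m,\CC)$ is connected and simply connected, Theorem \ref{thm:pairs} shows that the parameter space $\cS(\Sp(2m,\CC))\times\mathrm{Pic}^{1-g}(X)$ is non-empty and irreducible. It remains to see that it maps onto the moduli space.

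Let $(V,M,\beta,\gamma)$ be semistable and maximal. As $e(V)$ is an integer and $n$ is odd, $\deg M$ is even, so we may take $M=K^{-1}$. By Lemma \ref{lem:MW}, $N=\ker\gamma$ is a line bundle of degree $1-g$, and $\gamma$ induces a symplectic form $Q$ on $V'=V/N$. Let $\beta'$ be the image of $\beta$ in $\Lambda^2V'\otimes K^2$, and put $\varphi=\beta'Q$. The invariant subbundles $N\subset N^\perp$ of $\EE$ have the same slope as $\EE$. So $N^\perp/N=V'\oplus V'^*M$ is semistable, and hence so is $(V',\varphi)$, by Lemma \ref{lem:double}.

Now use local frames adapted to $N\subset V$, and act by the one-parameter subgroup with weight $1$ on $N$ and $0$ on $V'$. The transition functions, $\beta$ and $\gamma$ involve only non-negative weights. We obtain a family over $t\in\CC$ which is isomorphic to $(V,M,\beta,\gamma)$ for $t\neq0$ and is \eqref{eq:split} for $t=0$. Both are semistable, so they define the same point of $\cMmax(\PSO^*(2n))$.
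\end{proof}

\section{Higgs bundles for $\PSO_0(2,n)$}\label{sec:PSO}

\subsection{Definitions and Cayley correspondence}

Let $n\geq4$ be even. The structure group is now $(\SO(2,\CC)\times\SO(n,\CC))/\{\pm1\}$. The associated bundle is $\EE=(N\oplus N^{-1}M)\oplus W'$, where $N$ and $M$ are line bundles. The first summand carries the hyperbolic $M$-valued form, and $W'$ has rank $n$, an $M$-valued symmetric form $Q$ and an orientation $\det W'\cong M^{n/2}$. We remove the freedom of tensoring with a line bundle by setting $N=K$. The Higgs field is then given by
\[\gamma\in H^0(W'),\qquad\beta\in H^0(W'M^{-1}K^2).\]
The map $\Phi$ is $\gamma$ on $K$ and $\beta$ on $K^{-1}M$, and it sends $w\in W'$ to $-(Q(\beta,w),Q(\gamma,w))$. The Toledo invariant is $2\deg N-\deg M=4g-4-\deg M$, and it is maximal when $\deg M=0$.

\begin{proposition}\label{prop:CayleySO}
We have $\cSmax(\PSO_0(2,n))\cong H^0(K^2)\times\cS(\SO(n-1,\CC))$, where the pairs are those of case \textup{(iii)}.
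\end{proposition}
\begin{proof}
Take a semistable maximal Higgs bundle, so that $\deg M=\deg\EE=0$. If $Q(\gamma,\gamma)$ were zero, $K\oplus\cO\gamma$ would be an invariant subsheaf of degree $2g-2>0$. So $Q(\gamma,\gamma)$ is a non-zero section of $M$, and it trivialises $M$. Then $W'=\cO\gamma\oplus W$, where $W=\gamma^\perp$ is an $\SO(n-1,\CC)$-bundle, and
\[\beta=(q,s)\in H^0(K^2)\oplus H^0(WK^2).\]
The section $s$ defines a pair $(V=\cO\oplus W,\varphi)$. The passage to $(q,W,s)$ is reversible and works in families. It remains to show, for arbitrary $(q,W,s)$, that $\EE$ is semistable if and only if $(V,\varphi)$ is. We check that each of them fails to be semistable exactly when $W$ has a subsheaf $U$ of positive degree orthogonal to $s$.

Such a $U$ is killed by $\varphi$ and by $\Phi$, so it destabilises both. Conversely, suppose that $(V,\varphi)$ is not semistable. By Lemma \ref{lem:I}, its maximal destabilising subbundle $I$ is isotropic and compatible with the direct sum, so $I\subset W$. Invariance then gives $I\perp s$, and we take $U=I$.

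Suppose that $\EE$ is not semistable. By the same lemma, $I=I'\oplus I''$ with $I'\subset K\oplus K^{-1}$ and $I''\subset W'$ isotropic. We cannot have $I'=K$, since $\gamma$ is not isotropic. So $I'$ is $0$ or $K^{-1}$, and $\deg I''>0$. Put $U=I''\cap W$. As $I''/U$ embeds in $\cO$, we have $\deg U\geq\deg I''>0$. Finally $\Phi(U)\subset(K\cap I')\otimes K=0$, so $U\perp s$.
\end{proof}

\subsection{Connected components}

\begin{theorem}\label{thm:PSO}
For $n\geq4$ even, the space $\cMmax(\PSO_0(2,n))$ has $2$ connected components.
\end{theorem}
\begin{proof}
The group $\SO(n-1,\CC)$ is connected with fundamental group $\ZZ_2$. Apply Proposition \ref{prop:CayleySO} and Theorem \ref{thm:pairs}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. In every case each connected component of $\cMmax(G)$ was obtained as the image of an irreducible stack, so it is irreducible.

\end{document}
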